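\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{On locally cyclic Galois extensions with arbitrary solvable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

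\begin{abstract}
Kim and K\"onig asked whether each finite group is the Galois group of infinitely many linearly disjoint extensions of a given number field in which every decomposition group is cyclic. They proved this for $S_n^k$ with $n\le 10$. We give a positive answer, over every number field, for all groups which modulo a solvable normal subgroup are iterated direct and wreath products of symmetric groups. There is no restriction on the degrees, and the group extension need not split. For an arbitrary finite group, we obtain a positive answer over all number fields containing a suitable one, which depends only on the quotient of the group by its solvable radical.
\end{abstract}
\maketitle

\section{Introduction}

The extensions by which Shafarevich realized solvable groups as Galois groups have a very simple local structure: even at the ramified primes, the decomposition groups are cyclic. It is natural to ask how far this phenomenon extends beyond solvable groups.

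\begin{defi}
A finite Galois extension of number fields is \emph{locally cyclic} if each of its decomposition groups is cyclic.
\end{defi}

\begin{question}[Kim--K\"onig {\cite[Question 2]{KK}}]\label{ques}
Given a number field $K$ and a finite group $\Gamma$, does $K$ have infinitely many pairwise linearly disjoint locally cyclic $\Gamma$-extensions?
\end{question}

Shafarevich's method settles the solvable case. It also shows that a positive answer is preserved under \emph{split} extensions with nilpotent kernel; see \cite[Theorem 9.6.7]{NSW} and \cite[Lemma 5.2]{KK}. The first nonsolvable cases are due to Kim and K\"onig \cite[Theorems 5.4--5.6]{KK}. They treated $S_n^k$ for $n\le 10$, the group $PGL_2(7)$, and those central extensions of $S_5$ in which the class of transpositions splits. Frei, K\"onig and Tinkov\'a \cite[Theorem A.1]{FT} then treated $S_n$ for all $n$. Arias-de-Reyna and K\"onig \cite{AK} constructed infinitely many locally cyclic $GL_2(p)$-extensions of $\qq$ for every prime $p$.

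The $S_n$-extensions in \cite{KK} and \cite{FT} are splitting fields of trinomials, and are therefore not totally real for $n\ge5$. Already for $n=5$, this prevents them from being embedded into an extension whose group is the double cover of $S_5$ with a single involution. The purpose of this paper is to deal with all solvable kernels, split or not.

\subsection*{Relevance of the question}
As explained in \cite[\S1 and Lemma 4.5]{KK}, a tame locally cyclic $\Gamma$-extension of $\qq$ has a norm-one torus satisfying weak approximation, and it yields an unramified $\Gamma$-extension of a cyclic number field. For noncyclic $\Gamma$ it also yields an intersective polynomial with group $\Gamma$ and with the least possible number of factors. These consequences thus hold for all groups in Theorem \ref{thm:main}.

\section{Structure and main results}

Let $\T$ be the smallest class of finite groups which contains the trivial group and is closed under direct products and under the operations $G\mapsto G\wr S_n=G^n\rtimes S_n$. It contains every product $S_{n_1}\times\dots\times S_{n_k}$. By a result going back to Jordan \cite{Jor}, its members are exactly the automorphism groups of finite trees.

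\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite group with a solvable normal subgroup $R$ such that $\Gamma/R\in\T$. Let $K$ be a number field and $S$ a finite set of places of $K$. Then $K$ has infinitely many pairwise linearly disjoint, tamely ramified, locally cyclic $\Gamma$-extensions in which all places of $S$ split completely. If $R=1$, one may also require that the decomposition group and the inertia group coincide at each ramified prime.
\end{theorem}

The case $R=1$, $\Gamma=S_n^k$, $n\le 10$, $S=\emptyset$ is \cite[Theorem 5.4]{KK}. Our second result concerns all finite groups.

\begin{theorem}\label{thm:large}
For every finite group $G$ there is a number field $K_G$ with the following property. Let $\Gamma$ be a finite group with a solvable normal subgroup $R$ such that $\Gamma/R\cong G^k$ for some $k$. Then the conclusions of Theorem \ref{thm:main} hold for $\Gamma$ over every number field $K\supseteq K_G$.
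\end{theorem}

We do not answer Question \ref{ques} in full; doing so over $\qq$ would solve the inverse Galois problem. See also Remark \ref{rem:open}.

Section \ref{sec:prereq} collects the tools. The deep ones are Demeio's theorem on homogeneous spaces with solvable stabilizers \cite{Dem} and the theorems on prime values of linear forms in \cite{FT} and \cite{KMMSY}. These three papers are quoted from their arXiv versions.

In Section \ref{sec:solv} we reduce the problem for all solvable kernels to the vanishing of a Brauer--Manin obstruction (Theorem \ref{thm:solv}). Demeio's theorem prescribes only finitely many completions, whereas Question \ref{ques} concerns all of them. We overcome this by solving a larger embedding problem, chosen so that \emph{each} of its local solutions has cyclic image in the group of interest.

In Section \ref{sec:spec} we make the obstruction vanish on suitable specializations of covers with rational branch points. We first do so for a single cover with a completely split fiber (Theorem \ref{thm:single}). Over $\qq$, we then show that it suffices for such a fiber to appear in the limit of a family of covers (Theorem \ref{thm:family}). Finally, we construct such families for all groups in $\T$.

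\section{Prerequisites}\label{sec:prereq}

Throughout, $K$ is a number field, $G_K$ is its absolute Galois group, and $G_v\subseteq G_K$ is a decomposition group at the place $v$. For finite $v$, we write $q_v$ for the size of the residue field. The Galois module of all roots of unity is denoted by $\mu$ and written additively, so that $H^2(K,\mu)=\Br K$. Homomorphisms are continuous, and cochains are continuous and normalized. For $\rho:G_K\to G$, we write $\rho_v$ for the restriction to $G_v$ and $K(\rho)$ for the field cut out by $\rho$.

\subsection{Specialization of covers}

Let $V$ be a smooth geometrically connected $K$-variety and $\sigma:\pi_1(V)\to\Pi$ a homomorphism to a finite group. A point $x\in V(K_v)$ gives a \emph{specialization} $\sigma_x:G_v\to\Pi$, and similarly for $x\in V(K)$. It is well defined up to conjugation by the geometric fundamental group. This ambiguity does not affect pullbacks of cohomology classes with coefficients in roots of unity, and we suppress it. By Krasner's lemma, $\sigma_x$ is locally constant in $x$. For almost all $v$, it is unramified at all $v$-integral points of a fixed model of $V$.

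Near a branch point we use the following fact, which underlies the results of \cite{Beck} and \cite{KLN}.

\begin{lemma}\label{lem:puiseux}
Let $\sigma:G_{K(z)}\to\Pi$ cut out a field which embeds into $K'((z^{1/d}))$, where $K'/K$ is finite Galois and $\mu_d\subset K'$. Let
$$\delta:\Gal(K'(z^{1/d})/K(z))=\Gal(K'((z^{1/d}))/K((z)))\to\Pi$$
be the induced map. There are constants $\epsilon_v>0$, almost all equal to $1$, with the following property. For $z_0\in K_v$ with $0<|z_0|_v<\epsilon_v$, the map $\sigma_{z_0}$ is the composite of $\delta$ with the specialization of $K'(z^{1/d})/K(z)$ at $z_0$. In particular, for such $z_0$:
\begin{itemize}
\item[a)] If $z_0$ is a $d$-th power in $K_v$, then $\sigma_{z_0}$ is the restriction to $G_v$ of a fixed homomorphism $G_K\to\Gal(K'/K)\to\Pi$.
\item[b)] If $v\nmid d$ splits completely in $K'$ and $z_0$ is a uniformizer, then $\sigma_{z_0}$ is totally ramified with cyclic image.
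\end{itemize}
\end{lemma}
\begin{proof}
Expand the conjugates of a primitive element, and the inverses of their differences, as Puiseux series. By Eisenstein's theorem these converge on a punctured $v$-adic disc, whose radius may be taken to be $1$ for almost all $v$. Now evaluate them at a $d$-th root of $z_0$ and compare the Galois actions.
\end{proof}

We recall Tate's theorems $H^2(K,\qq/\zz)=0$ and $H^3(K,\mu)=H^3(K,\overline K^\times)=0$; see \cite[\S6]{SerW} and \cite[Chapter VII, \S11]{CF}.

\begin{lemma}\label{lem:H3}
Let $k=K$ or $k=K(s)$. Let $f_1,\dots,f_r\in k[t]$ be of degree one with distinct zeros, and let $U=\aff^1_k\setminus\{f_1\cdots f_r=0\}$. Let $\kappa_i:\pi_1(U)\to\widehat\zz(1)$ be a Kummer cocycle of $f_i$. Then
$$H^2(k,\qq/\zz)^r\to H^3(\pi_1(U),\mu),\qquad(\beta_i)\mapsto\textstyle\sum_i\kappa_i\cup\beta_i,$$
is an isomorphism. In particular, $H^3(\pi_1(U),\mu)=0$ if $k=K$.
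\end{lemma}
\begin{proof}
Since $U$ is an affine curve, the cohomology of $\pi_1(U)$ is the \'etale cohomology of $U$. The Gysin sequence $H^3(k,\mu)\to H^3(U,\mu)\to H^2(k,\qq/\zz)^r$ is exact, and up to sign the displayed map is a section of the residue map. It remains to see that $H^3(K(s),\mu)=0$. This follows from Tate's theorems and the Gysin sequences for the open subsets of $\aff^1_K$.
\end{proof}

\subsection{Prime values of linear forms}

We normalize the local reciprocity maps $\rec_v$ so that uniformizers go to Frobenius elements.

\begin{theorem}[Frei--Tinkov\'a]\label{thm:FT}
Let $\lambda_0,\dots,\lambda_r$ be pairwise linearly independent linear forms on $\qq^2$, and let $\Omega/\qq$ be finite Galois. Let $S$ be a finite set of places containing $\infty$, the primes $\le r+1$ and the primes ramified in $\Omega$. Assume that outside $S$ each $\lambda_i$ has integral coprime coefficients. For $v\in S$, let $u_v\in\qq_v^2$ satisfy $\prod_i\lambda_i(u_v)\neq0$. Let $g_i\in\Gal(\Omega/\qq)$ have image $\prod_{v\in S}\rec_v(\lambda_i(u_v))^{-1}$ in $\Gal(\Omega/\qq)^{ab}$.

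Then there is an $S$-integral $u\in\qq^2$ such that each $\lambda_i(u)$ is an $S$-unit times a prime $p_i$ with Frobenius conjugate to $g_i$. The $p_i$ may be taken distinct and arbitrarily large. Moreover, $u$ may be taken arbitrarily close to $u_v$ for finite $v\in S$, and with direction arbitrarily close to that of $u_\infty$.
\end{theorem}
\begin{proof}
This is a reformulation of \cite[Corollary 1.6]{FT}. Choose an $S$-integral $u^0$ close to the $u_v$ for finite $v\in S$, and a high power $Q$ of $\prod_{p\in S}p$. Let $\eta_i$ be the $S$-unit with the same valuations on $S$ as $\lambda_i(u^0)$ and the same sign as $\lambda_i(u_\infty)$. The affine forms $x\mapsto\eta_i^{-1}\lambda_i(u^0+Qx)$ are integral, and their product has no fixed prime divisor. Their linear parts are pairwise independent and positive on a narrow cone around $u_\infty$. By reciprocity, the Artin symbol of any positive value of the $i$-th form is the image of $g_i$ in $\Gal(\Omega/\qq)^{ab}$. Under these conditions, the cited result gives infinitely many $x\in\zz^2$ in the cone at which the forms take distinct prime values with the prescribed Frobenius classes.
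\end{proof}

\begin{theorem}[Kai--Mimura--Munemasa--Seki--Yoshino]\label{thm:KMMSY}
Let $\nu=[K:\qq]$, let $\Omega/K$ be finite Galois, and let $S$ be a finite set of places. Let $\Sigma\subset O_K$ be finite. Then for some constant $A$ and all large $X$, there are $\gg X^{\nu+1}(\log X)^{-A}$ pairs $(x,j)\in O_K\times\zz_{>0}$ of size $O(X)$ with the following property. The elements $x+ja$, $a\in\Sigma$, are totally positive and generate distinct prime ideals outside $S$ which split completely in $\Omega$.
\end{theorem}
\begin{proof}
We may assume that $0\in\Sigma=-\Sigma$ and that $\Sigma$ spans $O_K$. Then \cite[Theorem A]{KMMSY} gives this many constellations $x+j\Sigma$ of pairwise non-associate elements in any set containing a positive proportion of the prime elements of size at most $X$. There are $O(X^\nu/\log X)$ such prime elements in all \cite{Mit}. We may assume that $\Omega$ contains the narrow Hilbert class field. Then, for a suitable $c>0$, each prime of norm at most $cX^\nu$ which splits completely in $\Omega$ has a totally positive generator of size at most $X$. Chebotarev's theorem gives the required positive proportion.
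\end{proof}

\subsection{Embedding problems}\label{sec:embed}

Let $\Gamma\to G$ be an epimorphism of finite groups with kernel $P$, and let $\rho:G_K\to G$ be a homomorphism. A \emph{lift} of $\rho$ is a homomorphism $G_K\to\Gamma$ inducing $\rho$. A \emph{local lift} at $v$ is a homomorphism $G_v\to\Gamma$ inducing $\rho_v$.

\begin{remark}\label{rem:surj}
Let $L/K$ be finite Galois with $\rho(G_L)=G$. By Chebotarev's theorem we can find, outside any given finite set, finitely many primes split completely in $L$, and unramified local lifts at them whose Frobenius images represent all conjugacy classes of $\Gamma$. Any lift $\psi$ which agrees with these up to conjugation satisfies $\psi(G_L)=\Gamma$, since no proper subgroup meets every class.
\end{remark}

The next statement is part of the Main Lemma of \cite{Neu}; see also \cite[Chapter IX, \S3]{NSW}.

\begin{theorem}[Neukirch]\label{thm:neu}
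Let $K\subseteq F\subseteq\Omega$ be finite Galois extensions of $K$ with $\Omega/F$ abelian. Let $\ell$ be a prime with $\mu_\ell\not\subset F$, and $M$ a simple $\mathbb F_\ell[\Gal(F/K)]$-module. Given classes $x_v\in H^1(K_v,M)$ for $v$ in a finite set $T$, there is $x\in H^1(K,M)$ with these localizations and with the following property. Every $v\notin T$ at which $x$ ramifies splits completely in $\Omega$, and $x|_{G_v}:G_v\to M$ has cyclic image.
\end{theorem}

Put $E=G_K\times_G\Gamma$, an extension of $G_K$ by $P$. A local lift $\psi_v$ defines a map $G_v\to E$. Hence each $b\in H^2(E,\mu)$ gives a class $\psi_v^*b\in\Br K_v$. Call $b$ \emph{almost trivial} if, for almost all $v$, this class vanishes for every local lift $\psi_v$.

\begin{theorem}[Demeio]\label{thm:dem}
Assume that $P$ is solvable and that $\rho(G_L)=G$ for a finite Galois extension $L/K$. Let $(\psi_v)$ be local lifts at all places such that $\sum_v\inv_v\psi_v^*b=0$ for all almost trivial $b$. Then for each finite set $S$ there is a lift $\psi$ with $\psi(G_L)=\Gamma$ such that $\psi|_{G_v}$ is $P$-conjugate to $\psi_v$ for all $v\in S$.
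\end{theorem}
\begin{proof}
By \cite[Theorem 1.1]{Dem}, if $V$ is a homogeneous space of $SL_n$ with finite solvable geometric stabilizers, then $V(K)$ is dense in the set of points of $\prod_vV(K_v)$ orthogonal to the unramified Brauer group $\Br_{ur}V$. We recall the standard translation, cf.\ \cite{PS}.

Embed $\Gamma$ in $SL_n(K)$, and let $V$ be the twist of $SL_n/P$ by $\rho$. Then $SL_{n,\overline K}\to V$ is Galois with group $E$. Since $SL_{n,\overline K}$ has only constant units and has trivial Picard and Brauer groups, $\Br V=H^2(E,\overline K^\times)=H^2(E,\mu)$. A point of $V(K)$, resp.\ $V(K_v)$, defines a lift, resp.\ a local lift, up to $P$-conjugacy. This assignment is locally constant and compatible with evaluation of Brauer classes. Every local lift arises in this way, because $H^1(K_v,SL_n)=1$.

The elements of $\Br_{ur}V$ are almost trivial, and this group is finite modulo $\Br K$. So the family $(\psi_v)$ is orthogonal to $\Br_{ur}V$, and remains so when it is changed outside a certain finite set of places. Change it as in Remark \ref{rem:surj} and apply Demeio's theorem.
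\end{proof}

We need an explicit form of those almost trivial classes which vanish on $P$. Put
$$e=\exp\Gamma,\quad M=P/[P,P],\quad M^*=\Hom(M,\mu_e),\quad\Delta=\Gal(K(\mu_e)/K),$$
and let $\Y$ be the finite group $H^1(G\times\Delta,M^*)$. We fix a cocycle for each $y\in\Y$ and denote it by the same letter. Choose a set-theoretic section $\iota$ of $\Gamma/[P,P]\to G$ with $\iota(1)=1$. Define $m:\Gamma\to M$ by $\gamma\equiv m(\gamma)\iota(\overline\gamma)$ modulo $[P,P]$. Then $dm=-\varepsilon$ for a cocycle $\varepsilon\in Z^2(G,M)$, and $m|_P$ is the projection. None of these data depend on $\rho$.

\begin{lemma}\label{lem:I}
Assume that $\rho(G_{K(\mu_e)})=G$. Let $(\psi_v)$ be local lifts at all places, almost all unramified. For each $y\in\Y$ choose $c_y\in C^2(G_K,\mu)$ with $dc_y=\varepsilon\cup y$. Then $c_y+m\cup y$ is a cocycle on $E$, and
$$I(y)=\sum_v\inv_v\psi_v^*(c_y+m\cup y)$$
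defines a homomorphism $I:\Y\to\qq/\zz$ independent of the $c_y$. If $I=0$, then $\sum_v\inv_v\psi_v^*b=0$ for all almost trivial $b$ with $b|_P=0$.
\end{lemma}
\begin{proof}
The cocycle property follows from $d(m\cup y)=-\varepsilon\cup y$. The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
\Br K\to\ker\big(H^2(E,\mu)\to H^2(P,\mu)\big)\to H^1(K,M^*)\to H^3(K,\mu)=0 .
\end{equation}
If a cocycle $b(e_1,e_2)$ depends on $e_2$ only through its image in $G_K$, then the middle map (with a suitable sign convention) sends it to $g\mapsto b(\,\cdot\,,g)|_P$. Thus $c_y+m\cup y$ maps to $y$. Its class modulo $\Br K$ is therefore additive in $y$ and independent of $c_y$. The assertions on $I$ follow from the reciprocity law for $\Br K$.

Let $b$ be almost trivial with $b|_P=0$, and let $\eta\in H^1(K,M^*)$ be its image. It remains to show that $\eta$ is inflated from $\Gal(K_1/K)=G\times\Delta$, where $K_1=K(\rho)(\mu_e)$. If $v$ splits completely in $K_1$, the preimage of $G_v$ in $E$ is $G_v\times P$. By the local analog of \eqref{eq:HS}, the restriction of $b$ to this group is $m\cup\eta$ plus a constant class. Evaluate it at the local lifts $g\mapsto a^{\chi(g)}$, where $a\in P$ and $\chi\in\Hom(G_v,\zz/e)$. For almost all such $v$ we get $\chi\cup\eta(a)=0$ for all $a$ and $\chi$. Hence $\eta|_{G_v}=0$ by local duality. By Chebotarev's theorem, the homomorphism $\eta|_{G_{K_1}}$ vanishes.
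\end{proof}

\section{Locally cyclic extensions and solvable kernels}\label{sec:solv}

\subsection{A general criterion}

We use a condition of the kind introduced by Scholz and Reichardt.

\begin{defi}
Let $v$ be a finite place. A homomorphism $G_v\to G$ is \emph{$N$-cyclic} if it factors through an epimorphism $G_v\to\zz/N$.
\end{defi}

\begin{lemma}\label{lem:basic}
Let $\varphi:G_v\to G$ be a homomorphism, and let $\exp G$ divide $N$.
\begin{itemize}
\item[a)] If $\varphi$ is unramified, or if it has cyclic image and $q_v\equiv1\bmod N$, then it is $N$-cyclic.
\item[b)] If $\varphi$ is $N$-cyclic, then it has an $N$-cyclic lift along any epimorphism $\Gamma\to G$ with $\exp\Gamma\mid N$.
\item[c)] Suppose that $G$ acts on $\mu_n$, compatibly with $\varphi$. If $\varphi$ is $N$-cyclic and $n\exp G\mid N$, then $\varphi^*$ is zero on $H^2(G,\mu_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
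For a), note that $K_v^\times/K_v^{\times N}\cong(\zz/N)^2$ if $q_v\equiv1\bmod N$. For b), lift the image of a generator of $\zz/N$. For c), put $h=\exp G$. In the usual description of the cohomology of cyclic groups, the inflation map $H^2(\zz/h,\mu_n)\to H^2(\zz/N,\mu_n)$ is multiplication by $N/h$.
\end{proof}

Let $w$ be the number of roots of unity in $K$. An epimorphism of finite groups with solvable kernel $P$ is \emph{of type $w$} if all prime divisors of $|P|$ divide $w$. It is \emph{of type $w'$} if $|P|$ is prime to $w$.

\begin{defi}\label{def:level}
A \emph{level} for $G$ is a triple $(N,S,L)$. Here $N$ is a multiple of $w\exp G$, the finite set $S$ contains all places dividing $N\infty$, and $L/K$ is finite Galois. A homomorphism $\rho:G_K\to G$ \emph{has this level} if $\rho(G_L)=G$, if $\rho_v$ is trivial for $v\in S$, and if $\rho_v$ is $N$-cyclic for $v\notin S$. We consider two properties of $G$ over $K$.
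\begin{itemize}
\item[(C)] There is a homomorphism $G_K\to G$ of every level.
\item[(U)] For every level $(N,S,L)$ and every $\Gamma\to G$ of type $w$, with kernel $P$, there are $\rho:G_K\to G$ of this level and local lifts $\psi_v$ at all places, trivial for $v\in S$, such that $\sum_v\inv_v\psi_v^*b=0$ for all almost trivial $b$ with $b|_P=0$.
\end{itemize}
\end{defi}

In verifying either property, we may replace $N$ by a multiple and enlarge $S$ and $L$.

\begin{theorem}\label{thm:solv}
If $G$ has property {\rm(U)}, and $\Gamma\to G$ is an epimorphism of finite groups with solvable kernel, then $\Gamma$ has property {\rm(C)}.
\end{theorem}

\subsection{Forcing cyclic decomposition groups}

The next lemma rests on the classical fact that closed subgroups of free pro-$\ell$ groups are free.

\begin{lemma}\label{lem:force}
Let $\Gamma\to G$ be of type $w$ with kernel $P$, and let $w\exp\Gamma$ divide $N$. There is an epimorphism $\Gamma'\to\Gamma$ of type $w$ with the following properties.
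\begin{itemize}
\item[a)] Let $v\nmid N\infty$. If a homomorphism $G_v\to\Gamma'$ induces an $N$-cyclic map to $G$, then it induces an $N$-cyclic map to $\Gamma$.
\item[b)] For $P'=\ker(\Gamma'\to G)$, the map $H^2(P,\qq/\zz)\to H^2(P',\qq/\zz)$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be the free profinite group on the set $\Gamma$, and let $F_0=\ker(F\to\Gamma)$. Let $\widetilde\Gamma$ be the quotient of $F$ in which $F_0$ is replaced by the product of its maximal pro-$\ell$ quotients for $\ell\mid w$. Then $\widetilde\Gamma=\varprojlim\Gamma_j$, with each $\Gamma_j\to\Gamma$ of type $w$. For $\ell\mid w$, a Sylow $\ell$-subgroup of $\widetilde\Gamma$ is isomorphic to the maximal pro-$\ell$ quotient of the preimage in $F$ of a Sylow $\ell$-subgroup of $\Gamma$. It is therefore free pro-$\ell$. We show that $\Gamma'=\Gamma_j$ works for large $j$.

The preimage of $P$ in $\widetilde\Gamma$ has $\ell$-cohomological dimension at most $1$ for all $\ell\mid w$. Hence the finite group $H^2(P,\qq/\zz)$ dies there, and so it dies at some finite stage. This gives b).

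For a prime $\ell$, let $N_\ell$ be the $\ell$-part of $N$. Fix $\ell\mid w$. Consider the triples $(\sigma,\tau,q)\in\Gamma_j^2\times\zz_\ell^\times$ in which $\sigma,\tau$ have $\ell$-power order and $\sigma\tau\sigma^{-1}=\tau^q$. Call such a triple \emph{bad} if the images of $\sigma,\tau$ in $\Gamma$ generate a noncyclic group, or if $\tau$ has nontrivial image in $\Gamma$ and $q\not\equiv1\bmod N_\ell$. The bad triples form an inverse system of compact sets. For a triple in the inverse limit, $\sigma$ and $\tau$ would generate a solvable free pro-$\ell$ group, that is, $\zz_\ell$ or the trivial group. Then $\tau^{q-1}=1$, so $\tau=1$ or $q=1$, and the triple is not bad. The inverse limit is thus empty. Hence for large $j$ there are no bad triples for any $\ell\mid w$.

Now consider a homomorphism as in a). It is tame. Let $\varphi:G_v\to\Gamma$ be the induced map. Let $\sigma,\tau\in\Gamma$ be the images of a Frobenius lift and of a generator of tame inertia, so that $\sigma\tau\sigma^{-1}=\tau^{q_v}$. For each prime $\ell$, their $\ell$-parts generate an $\ell$-group $H_\ell=\langle\sigma_\ell,\tau_\ell\rangle$.

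If $\ell\mid w$, then $q_v\equiv1\bmod\ell$, so $\sigma$ acts on $\langle\tau_\ell\rangle$ by an automorphism of $\ell$-power order. If $\ell\nmid w$, then $[\sigma,\tau_\ell]=\tau_\ell^{q_v-1}$ is an $\ell$-element of $P$, and hence trivial. It follows that $\varphi(G_v)$ is the direct product of the $H_\ell$.

It thus suffices to show that each component $G_v\to H_\ell$ is $N_\ell$-cyclic. For $\ell\nmid w$ this holds because $H_\ell$ injects into $G$. For $\ell\mid w$, the absence of bad triples shows that $H_\ell$ is cyclic, and that $\tau_\ell=1$ or $q_v\equiv1\bmod N_\ell$. So Lemma \ref{lem:basic}a) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:solv}}

\begin{proof}
\emph{First step: If $G$ has {\rm(U)} and $\Gamma\to G$ is of type $w$, then $\Gamma$ has {\rm(C)}.}

Fix a level $(N,S,L)$ for $\Gamma$. Choose $\Gamma'\to\Gamma$ as in Lemma \ref{lem:force}a). Then choose $\Gamma''\to\Gamma'$ by applying Lemma \ref{lem:force}b) to $\Gamma'\to G$. Apply (U) to $\Gamma''\to G$, and project the resulting local lifts to $\Gamma'$.

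An almost trivial class for $\Gamma'$ pulls back to an almost trivial class for $\Gamma''$ which vanishes on $\ker(\Gamma''\to G)$. So Theorem \ref{thm:dem} gives a lift $\psi:G_K\to\Gamma'$ which is trivial at $S$ and satisfies $\psi(G_L)=\Gamma'$. By the choice of $\Gamma'$, the induced map to $\Gamma$ has level $(N,S,L)$.

\medskip
\emph{Second step: If $G$ has {\rm(C)} and $\Gamma\to G$ is of type $w'$, then $\Gamma$ has {\rm(C)}.}

This step follows Neukirch \cite{Neu}. By induction, we may assume that the kernel $M$ is a simple $\mathbb F_\ell[G]$-module with $\ell\nmid w$. Fix a level $(N,S,L)$ for $\Gamma$ with $\mu_\ell\subset L$, and take $\rho:G_K\to G$ of this level. Then $F=K(\rho)$ does not contain $\mu_\ell$.

The normal subgroup $\Gal(F(\mu_\ell)/F)$ of $\Gal(F(\mu_\ell)/K)$ has order prime to $\ell$ and has no nonzero fixed vector in $M^*$. Hence $H^1(\Gal(F(\mu_\ell)/K),M^*)=0$. By Poitou--Tate duality, $H^2(K,M)\to\prod_vH^2(K_v,M)$ is injective. All $\rho_v$ have lifts by Lemma \ref{lem:basic}b), so $\rho$ has a lift $\psi^0$.

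Let $T$ consist of $S$, the primes ramified in $\psi^0$, and further primes as in Remark \ref{rem:surj}. At the further primes take the local lifts of that remark, on $S$ take the trivial lifts, and elsewhere in $T$ take $N$-cyclic lifts. These differ from $\psi^0$ by classes $x_v\in H^1(K_v,M)$. Apply Theorem \ref{thm:neu} with $\Omega=K(\psi^0)(\mu_N)$, and let $\psi$ be the twist of $\psi^0$ by the resulting class $x$. If $\psi$ ramifies at $v\notin T$, then $v$ splits completely in $\Omega$. In that case $\psi|_{G_v}=x|_{G_v}$ has cyclic image and $q_v\equiv1\bmod N$. Hence $\psi$ has level $(N,S,L)$.

\medskip
\emph{Third step: Induction.}

Call $G$ \emph{good} if $\Gamma$ has (C) for every $\Gamma\to G$ of type $w$. By the first step, (U) implies goodness. Every epimorphism with solvable kernel is a composite of epimorphisms of types $w$ and $w'$. So it suffices to show that if $G$ is good and $G_1\to G$ is of one of these types, then $G_1$ is good. For type $w$ this is clear. For type $w'$, say with kernel $Q$, we show that $G_1$ has (U).

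Let $\Gamma\to G_1$ be of type $w$ with kernel $P$, and put $M=P/[P,P]$. As $|Q|$ and $|M|$ are coprime, inflation $H^2(G,M^Q)\to H^2(G_1,M)$ is bijective. Hence there are an extension $\Phi$ of $G$ with kernel $M^Q$ and a homomorphism $G_1\times_G\Phi\to\Gamma/[P,P]$ over $G_1$. The group $\Phi$ has (C) since $G$ is good. So $G_1\times_G\Phi$ has (C) by the second step.

We therefore obtain $\rho:G_K\to G_1$ of any level $(N,S,L)$, together with a lift $x:G_K\to\Gamma/[P,P]$ which is trivial at $S$ and $N$-cyclic elsewhere. We may assume $\exp\Gamma\mid N$. Then each $x|_{G_v}$ lifts to some $\psi_v:G_v\to\Gamma$, trivial for $v\in S$. Compare the sequences \eqref{eq:HS} for $E$ and $E/[P,P]$. They show that every $b\in H^2(E,\mu)$ with $b|_P=0$ is inflated from a class $\overline b$ on $E/[P,P]$. Consequently $\sum_v\inv_v\psi_v^*b=\sum_v\inv_vx^*\overline b=0$.
\end{proof}

\section{Locally cyclic extensions via specialization}\label{sec:spec}

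Prime values of linear forms were used to control specializations in \cite{BSS}, \cite{KK} and \cite{FT}. Here we must control the obstruction $I$ of Lemma \ref{lem:I} at the same time.

\subsection{A general method}

\begin{theorem}\label{thm:single}
Suppose that there is a $K$-regular $G$-extension of $K(t)$ whose branch points are all $K$-rational and in which $t=0$ splits completely. Then $G$ has property {\rm(U)} over $K$.
\end{theorem}
\begin{proof}
Fix $\Gamma\to G$ of type $w$ and a level $(N,S,L)$. We use the notation of Section \ref{sec:embed} and assume $\mu_e\subset L$. The extension is unramified over $U=\aff^1_K\setminus\{f_1\cdots f_r=0\}$, where $f_i=1-a_it$ with distinct $a_i\in K^\times$. By Lemma \ref{lem:H3}, for each $y\in\Y$ we can write $\varepsilon\cup y=dc_y$ on $\pi_1(U)$. Let $n$ be a multiple of $e$ such that all $c_y$ have values in $\mu_n$.

Choose a finite quotient $\sigma:\pi_1(U)\to\Pi$ through which the $c_y$, the map to $G$ and the action on $\mu_n$ factor. Then $B_y=c_y+m\cup y$ is a cocycle on $\widetilde\Pi=\Pi\times_G\Gamma$. Put $N'=Nn\exp\widetilde\Pi$. Let $\Omega/K$ be a finite Galois extension containing $L$, $\mu_{N'}$, and fields $K'$ as in Lemma \ref{lem:puiseux} for $\sigma$ and each of the parameters $z=f_1,\dots,f_r,1/t$.

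Enlarge $S$ so that the following hold at all $v\notin S$. The $a_i$ are integral, $\sigma$ has unramified specializations at integral points of $U$, and in these applications of Lemma \ref{lem:puiseux} we have $v\nmid d$ and $\epsilon_v=1$. We may also assume that $S$ consists of all places above a set of places of $\qq$. Let $Q$ be a high power of the product of the rational primes in that set, and let $C$ be a large integer.

Apply Theorem \ref{thm:KMMSY} with $\Sigma=\{0,-Qa_1,\dots,-Qa_r,-QC\}$, and put $t=Qj/x$. Then $t$ is close to $0$ at the finite places of $S$, and $0<t<1/C$ at the real places. Let $\rho:G_K\to G$ be induced by $\sigma_t$. The pairs $(x,j)$ with $\rho(G_L)\neq G$ form a thin subset of $\zz^{\nu+1}$. By Cohen's bound, only $O(X^{\nu+1/2}\log X)$ of them have size $O(X)$; see \cite[\S\S3.2--3.4]{Ser}. We may thus assume $\rho(G_L)=G$. There are now three kinds of places.
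\begin{itemize}
\item For $v\in S$, the maps $\sigma_t$ and $\sigma_0$ agree on $G_v$. So $\rho_v$ is trivial, and we take $\psi_v$ trivial. The corresponding terms of $I(y)$ are the invariants of the global class $(\sigma_0,1)^*B_y$. This class has invariant zero outside $S$, so these terms add up to zero.
\item Let $v$ be generated by $x$ or by some $x-Qa_ij$. Then $1/t$, resp.\ $f_i(t)$, is a uniformizer. (In the first case $v\nmid j$, since $v\nmid x-QCj$.) As $v$ splits completely in $\Omega$, Lemmas \ref{lem:puiseux}b) and \ref{lem:basic}a) show that $\sigma_t|_{G_v}$ is totally ramified and $N'$-cyclic. An $N'$-cyclic lift to $\widetilde\Pi$ defines $\psi_v$. The term of $I(y)$ at $v$ vanishes by Lemma \ref{lem:basic}c).
\item At all other places, $\sigma_t$ is unramified. We take $\psi_v$ unramified, and the term vanishes.
\end{itemize}
Hence $\rho$ has level $(N,S,L)$ and $I=0$. Lemma \ref{lem:I} finishes the proof.
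\end{proof}

\subsection{Degenerating families over $\qq$}

For large $n$, we know of no $S_n$-extension of $\qq(t)$ to which Theorem \ref{thm:single} applies. We therefore allow the split fiber to lie on a degenerate member of a family.

\begin{defi}
A \emph{split family} for $G$ is a $\qq(s)$-regular $G$-extension of $\qq(s,t)$ with the following properties.
\begin{itemize}
\item[i)] It is \'etale over $W=\aff^2_\qq\setminus\{f_1\cdots f_r=0\}$, where the $f_i\in\qq[s,t]$ are distinct irreducible polynomials of degree one in $t$ with $f_i(0,0)=1$.
\item[ii)] Its fiber over the point $(0,0)\in W$ splits completely.
\end{itemize}
\end{defi}

\begin{theorem}\label{thm:family}
If $G$ has a split family, then $G$ has property {\rm(U)} over $\qq$.
\end{theorem}

The use of reciprocity and of an auxiliary split prime in the proof is modeled on the fibration method of Harari \cite{Har} and Harpaz--Wittenberg \cite{HW}. We will kill one part of the obstruction by the choice of $s$, and the rest by the choice of $t$.

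\begin{proof}
Fix $\Gamma\to G$ of type $w$ and a level $(N,S,L)$ with $\mu_e\subset L$. We may assume $r\geq1$. Put $k=\qq(s)$ and $U=\aff^1_k\setminus\{f_1\cdots f_r=0\}$.

\medskip
\emph{First step: The generic obstruction.}

By Lemma \ref{lem:H3}, for each $y\in\Y$ there is an identity of cochains on $\pi_1(U)$,
\begin{equation}\label{eq:generic}
\varepsilon\cup y=dc_y+\sum_{i=1}^r\kappa_i\cup\beta_{i,y},\qquad\beta_{i,y}\in Z^2(G_k,\qq/\zz).
\end{equation}
Let $\Y_0$ be the subgroup of those $y$ for which all $\beta_{i,y}$ are coboundaries. For $y\in\Y_0$ we take $\beta_{i,y}=0$. Let $n$ be a multiple of $e$ which kills all $c_y$ and $\beta_{i,y}$.

Choose a finite quotient $\sigma:\pi_1(U)\to\Pi$ through which the $c_y$, the $\kappa_i\bmod n$ and the map to $G$ factor. We require that the constant field $k'$ of the corresponding extension of $k(t)$ contain $\mu_n$, and that the $\beta_{i,y}$ factor through $\Gal(k'/k)$. On $\widetilde\Pi=\Pi\times_G\Gamma$, put $B_y=c_y+m\cup y$. For $y\in\Y_0$ this is a cocycle. For every $y$, its restriction to $\ker(\widetilde\Pi\to\Gal(k'/k))$ is a cocycle.

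Put $N'=Nn\exp\widetilde\Pi$. Choose $d$ and a finite Galois extension $\Omega/k$ containing $k'$, $L$ and $\mu_{dN'}$, such that the field cut out by $\sigma$ embeds into $\Omega((z^{1/d}))$ for each of $z=f_1,\dots,f_r,1/t$. Let $Z\in\qq[s]$ be a squarefree multiple of $s$ such that $\sigma$ is unramified over $W\setminus\{Z=0\}$ and $\Omega$ is unramified over $\aff^1\setminus\{Z=0\}$.

No $f_i$ vanishes on a vertical line, and $f_i(0,0)=1$. So after a substitution $t\mapsto t+cs$ with suitable $c\in\qq$, we have
$$f_i=A_i(s)-D_i(s)t,\qquad A_i(0)=1,\qquad\gcd(A_i,ZD_i)=1 .$$
Enlarge $S$ so that it contains the primes $\le r+1$ and all of the above spreads out over the $S$-integers. In particular, at each prime outside $S$, the covers are \'etale where stated, $Z$ has separable reduction of the same degree, and $A_i$ remains prime to $ZD_i$.

\medskip
\emph{Second step: Choice of $s$.}

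We claim that, after enlarging $S$, there are infinitely many $s_0\in\qq$ for which some finite set $S'\supseteq S$ has the following properties.
\begin{itemize}
\item[a)] The specialization $\Omega_0$ of $\Omega$ at $s_0$ satisfies $\Gal(\Omega_0/\qq)=\Gal(\Omega/k)$.
\item[b)] Outside $S'$, the number $s_0$ is integral and $Z(s_0)$ is a unit.
\item[c)] The map to $G$ induced by $\sigma_{(s_0,0)}$ has local lifts $\psi_v$ which are trivial for $v\in S$ and unramified for $v\in S'\setminus S$, and
\begin{align}
\sum_{v\in S'}\inv_v(\sigma_{(s_0,0)},\psi_v)^*B_y&=0&&\text{for }y\in\Y_0,\label{eq:hor}\\
\sum_{v\in S'}\inv_v(A_i(s_0)\cup\chi)&=0&&\text{for }1\le i\le r,\ \chi\in\Hom(\Gal(\Omega_0/\qq),\qq/\zz).\label{eq:ver}
\end{align}
\end{itemize}

To prove this, restrict everything to the line $t=0$. Let $\xi$ run through the roots of $Z$ up to conjugacy, and let $K_\xi=\qq(\xi)$. Put $z_\xi=s$ if $\xi=0$, and $z_\xi=1-s/\xi$ otherwise. Since $(\xi,0)\in W$, the map from the absolute Galois group of $K_\xi((z_\xi))$ to $G\times\Delta$ factors through $G_{K_\xi}$. On $G_{K_\xi}$ we can write $\varepsilon\cup y=dc_{\xi,y}$, by Tate's theorem.

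We thus have finitely many classes in $\Br K_\xi((z_\xi))$. They are the classes of $c_y-c_{\xi,y}$ for $y\in\Y_0$, and the classes $A_i\cup\chi$ for characters $\chi$ of $\Gal(\Omega/k)$. Each corresponds to one of the sums \eqref{eq:hor}, \eqref{eq:ver}. By Witt's theorem, each has the form
\begin{equation}\label{eq:witt}
b_\xi+z_\xi\cup\chi_\xi,\qquad b_\xi\in\Br K_\xi,\quad\chi_\xi\in\Hom(G_{K_\xi},\qq/\zz).
\end{equation}
These identities already hold on finite Galois groups of the kind occurring in Lemma \ref{lem:puiseux}. By that lemma, they can be specialized at almost all primes of $K_\xi$.

So after enlarging $S$, independently of $s_0$, the following holds. Let $\fp$ be a prime of $K_\xi$ above some $v\notin S$ with $\ord_\fp z_\xi(s_0)>0$, so that $(K_\xi)_\fp=\qq_v$. Then the specialization to $G$ is unramified at $v$. For any unramified $\psi_v$, the term at $v$ of the sum in question equals
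\begin{equation}\label{eq:term}
\ord_\fp(z_\xi(s_0))\cdot\chi_\xi(\Frob_\fp).
\end{equation}
Indeed, $b_\xi$ vanishes at $\fp$. In the case of \eqref{eq:hor}, the remaining summand $c_{\xi,y}+\psi_v^*m\cup y$ is a cocycle on the unramified quotient of $G_v$, and so contributes nothing.

Let $\sigma^0:G_\qq\to\Pi$ be the homomorphism given by Lemma \ref{lem:puiseux}a) at $s=0$. It induces the trivial map to $G$, because the fiber over $(0,0)$ splits. We may assume that $\sigma^0$ and all $\chi_\xi$ are unramified outside $S$.

Let $d'$ be a common multiple of the orders of the $\chi_\xi$ and of the integer used in Lemma \ref{lem:puiseux} at $s=0$. We choose it so that, for some Galois number field $K_\infty\supset\mu_{d'}$, both $\Omega$ and the field cut out by $\sigma$ on our line embed into $K_\infty((s^{-1/d'}))$. Let $p_*\notin S$ be a prime not dividing $d'$ which splits completely in $K_\infty$ and in the fields cut out by the $\chi_\xi$.

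Now take $s_0\in\zz[1/p_*]$ such that a) holds, $s_0$ is a sufficiently small nonzero $d'$-th power in $\qq_v$ for each $v\in S$, and $s_0$ is a sufficiently large $d'$-th power in $\qq_{p_*}$. This is possible, since a) can be ensured by prescribing Frobenius elements through congruences at finitely many further primes. One then takes $s_0=x/p_*^{d'a}$ with $a\to\infty$, where $x$ is the least positive solution of suitable congruences to a fixed modulus. Let $S'$ consist of $S$, $p_*$, and the primes dividing the numerator of $Z(s_0)$. Then b) holds.

For $v\in S$, the map $\sigma_{(s_0,0)}$ agrees on $G_v$ with $\sigma^0$. The terms of \eqref{eq:hor} at $S$ are then the invariants of the global class $(\sigma^0,1)^*B_y$, which has invariant zero outside $S$. So they add up to zero. The terms of \eqref{eq:ver} at $S$ vanish, as $A_i(s_0)$ is close to $1$. At $p_*$, the specializations of both $\sigma$ and $\Omega$ are trivial by Lemma \ref{lem:puiseux}a). With $\psi_{p_*}$ trivial, the terms at $p_*$ vanish.

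Each remaining $v\in S'$ corresponds to exactly one pair $(\xi,\fp)$ as above. For fixed $\xi$, the terms \eqref{eq:term} add up to zero by Artin reciprocity in $K_\xi$. Here we use that $z_\xi(s_0)$ is a $d'$-th power at all places above $S$, and that $\chi_\xi$ is trivial at all places above $p_*$. This proves the claim.

\medskip
\emph{Third step: Choice of $t$.}

Fix $s_0$ as in the claim, and let $U_0$ be the fiber of $W$ over $s_0$. Avoiding finitely many values of $s_0$, we may assume the following. The $G$-cover of $U_0$ is geometrically connected. The field cut out by $\sigma$ on $U_0$ embeds into $\Omega_0((z^{1/d}))$ for each of $z=f_i(s_0,t)$ and $z=1/t$. The linear forms
$$\lambda_0(u)=u_1,\qquad\lambda_i(u)=A_i(s_0)u_1-D_i(s_0)u_2\quad(1\le i\le r)$$
are pairwise independent. Note that $f_i(s_0,t)=\lambda_i(u)/\lambda_0(u)$ for $t=u_2/u_1$.

By Tate's theorem, the specialization of $\beta_{i,y}$ to $G_\qq$ equals $d\theta_{i,y}$ for some $\theta_{i,y}\in C^1(G_\qq,\qq/\zz)$. For $y\in\Y_0$ we take $\theta_{i,y}=0$. By \eqref{eq:generic},
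\begin{equation}\label{eq:special}
\varepsilon\cup y=d\Big(c_y-\sum_i\kappa_i\cup\theta_{i,y}\Big)\qquad\text{on }\pi_1(U_0).
\end{equation}
Let $\Omega_1\supseteq\Omega_0$ be a finite Galois extension of $\qq$ through whose Galois group all $\theta_{i,y}$ factor. Since $d\theta_{i,y}$ is inflated from $\Gal(\Omega_0/\qq)$, we have
\begin{equation}\label{eq:theta}
\theta_{i,y}(gh)=\theta_{i,y}(hg)=\theta_{i,y}(g)+\theta_{i,y}(h)\qquad\text{for }g\in\Gal(\Omega_1/\qq),\ h\in\Gal(\Omega_1/\Omega_0).
\end{equation}
Let $H$ be the intersection of $\Gal(\Omega_1/\Omega_0)$ with the commutator subgroup of $\Gal(\Omega_1/\qq)$.

Let $S''\supseteq S'$ be a finite set containing the primes which ramify in $\Omega_1$ or divide the denominators of the $\theta_{i,y}$. Put $t_v=0$ for $v\in S'$. For $v\in S''\setminus S'$, choose $t_v\in\zz_v$ such that all $f_i(s_0,t_v)$ are units. Then $\sigma_{(s_0,t_v)}$ is unramified, and we fix an unramified local lift $\psi_v$. By the Lang--Weil bound (cf.\ \cite{DG}), we can choose $S''$ and the $t_v$ so that every conjugacy class of $G$ is the Frobenius class at $t_v$ for some $v\in S''\setminus S'$ which splits completely in $L$.

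Put $u_v=(1,t_v)$. By \eqref{eq:ver} and b), each product $\prod_{v\in S''}\rec_v(\lambda_i(u_v))^{-1}$ is trivial in $\Gal(\Omega_0/\qq)^{ab}$. Its value in $\Gal(\Omega_1/\qq)^{ab}$ is therefore the image of some $g_i\in\Gal(\Omega_1/\Omega_0)$.

Let $h=(h_1,\dots,h_r)\in H^r$ be arbitrary. Apply Theorem \ref{thm:FT} to $\Omega_1$, $S''$ and the elements $g_0,g_1h_1,\dots,g_rh_r$. We obtain $u$ and large primes $p_0,\dots,p_r$, all split completely in $\Omega_0$. The number $t=u_2/u_1$ is close to $t_v$ for all $v\in S''$. Let $\rho_h:G_\qq\to G$ be induced by $\sigma_{(s_0,t)}$.

Outside $S''\cup\{p_0,\dots,p_r\}$, the map $\sigma_{(s_0,t)}$ is unramified. At each $p_j$ it is totally ramified and $N'$-cyclic, by Lemmas \ref{lem:puiseux}b) and \ref{lem:basic}a). Hence $\rho_h$ has level $(N,S,L)$. On $S''$ we keep the local lifts already chosen. At the $p_j$ we use $N'$-cyclic lifts to $\widetilde\Pi$, and elsewhere we use unramified lifts. Let $I_h:\Y\to\qq/\zz$ be the resulting homomorphism of Lemma \ref{lem:I}.

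\medskip
\emph{Fourth step: Removing the obstruction.}

By \eqref{eq:special}, we may compute $I_h(y)$ from the cocycle $B_y-\sum_i\kappa_i\cup\theta_{i,y}$. The terms at $S''$ do not depend on $h$. For $y\in\Y_0$ they add up to zero, by \eqref{eq:hor} and because $(\sigma_{(s_0,t)},\psi_v)$ is unramified on $S''\setminus S'$. The terms outside $S''\cup\{p_0,\dots,p_r\}$ vanish.

At $p_j$, the pullback of $B_y$ is itself a cocycle, and its class is zero by Lemma \ref{lem:basic}c). Each $\theta_{i,y}$ restricts to an unramified character there. So the term at $p_j$ is
$$-\sum_i\ord_{p_j}(f_i(s_0,t))\,\theta_{i,y}(\Frob_{p_j}).$$
For $j=0$ this is independent of $h$. For $j\ge1$ it equals $-\theta_{j,y}(g_j)-\theta_{j,y}(h_j)$, by \eqref{eq:theta}. Consequently each $I_h$ vanishes on $\Y_0$, and
$$I_h(y)=I_1(y)-\sum_{i=1}^r\theta_{i,y}(h_i).$$
Thus $h\mapsto I_1-I_h$ is a homomorphism $H^r\to\Hom(\Y/\Y_0,\qq/\zz)$.

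We claim that it is surjective. Otherwise there is $y\notin\Y_0$ such that every $\theta_{i,y}$ vanishes on $H$. The restriction of $\theta_{i,y}$ to $\Gal(\Omega_1/\Omega_0)$ then extends to a character $\chi_i$ of $\Gal(\Omega_1/\qq)$. By \eqref{eq:theta}, the cochain $\theta_{i,y}-\chi_i$ factors through $\Gal(\Omega_0/\qq)$. By a), each $\beta_{i,y}$ is therefore a coboundary on $\Gal(\Omega/k)$. This contradicts $y\notin\Y_0$.

Hence $I_h=0$ for some $h$, and Lemma \ref{lem:I} completes the proof.
\end{proof}

\subsection{Applications: Symmetric groups and wreath products}

Polynomials with completely split derivative already appear in Hilbert's realization of $S_n$; see also \cite{Ked}. We let their critical points tend to $0$ at different rates.

\begin{prop}\label{prop:trees}
Every group in $\T$ has a split family.
\end{prop}
\begin{proof}
The trivial group has one. Let $k=\qq(s)$. Since $f_i(0,0)\neq0$, the finite branch points of a split family are elements of $k^\times$ of order at most $0$ at $s=0$.

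Given split families for $G_1$ and $G_2$, replace $t$ by $ct$ in the second, with $c\in\qq^\times$ chosen so that the two have no finite branch point in common. As $\aff^1_{\overline k}$ is simply connected, they are then linearly disjoint over $\overline k(t)$. Their compositum is a split family for $G_1\times G_2$.

Next, take a split family for $G$ in the variables $(s,x)$, with finite branch points $b_1,\dots,b_r\in k$. Let $n\ge2$. For $c\in\qq^\times$ put
$$F(x)=\int_0^x\prod_{j=1}^{n-1}(z-cs^j)\,dz\ \in\qq[s][x].$$
The polynomial $F(x)/x$ has the same $s$-adic Newton polygon as $F'$. So its roots have orders $1,\dots,n-1$, and $F$ has $n$ distinct roots in $s\qq[[s]]$.

The substitution $z\mapsto cs^jz$ shows that the critical value $F(cs^j)$ has order $j(j-1)/2+j(n-j+1)$, since $\int_0^1z^{n-1-j}(z-1)\,dz\neq0$. These orders are positive and strictly increasing in $j$. On the other hand, $F(b_i)$ has order $n\ord_s(b_i)\le0$. For $i\ne i'$, the difference $F(b_i)-F(b_{i'})$ is a polynomial in $c$ with nonzero coefficient of $c^{n-1}$. We can therefore choose $c$ so that the values $F(cs^j)$ and $F(b_i)$ are all distinct. They are also nonzero.

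Let $a$ be a large integer, and let $x_1,\dots,x_n$ be the roots of $F(x)=s^at$. The compositum $\mathcal E$ of the given $G$-extensions of the fields $k(x_1),\dots,k(x_n)$ is Galois over $k(t)$, with group contained in $G\wr S_n$. Its finite branch points are among the $s^{-a}F(cs^j)$ and $s^{-a}F(b_i)$.

The geometric Galois group surjects onto $S_n$, because $F$ has $n-1$ distinct critical values. The stabilizer of $x_1$ in this group acts on the $G$-cover of the $x_1$-line through all of $G$. So its intersection with the first factor of $G^n$ is normal in $G$. Using the inertia groups above $s^{-a}F(b_i)$, we see that this intersection contains an inertia group at each $b_i$. These inertia groups generate $G$ as a normal subgroup. Hence the geometric Galois group is all of $G\wr S_n$.

Along a vertical line $s=s_1\neq0$, the $x_j$ specialize to distinct transcendental elements, so $\mathcal E$ is unramified there. For large $a$, Hensel's lemma gives $x_j\in s\,\qq(t)[[s]]$. The points $(s,x_j)$ then reduce to $(0,0)$ modulo $s$, and so the divisor $s=0$ splits completely in $\mathcal E$. For large $a$, all finite branch points of $\mathcal E$ have a pole at $s=0$, so their graphs miss $(0,0)$. By purity of the branch locus, $\mathcal E$ is \'etale over the complement of these graphs. It is therefore a split family for $G\wr S_n$.
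\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:large}]
In the situation of Theorem \ref{thm:main}, put $K_0=\qq$. Then $\Gamma/R$ has (U) over $K_0$, by Proposition \ref{prop:trees} and Theorem \ref{thm:family}.

For Theorem \ref{thm:large}, Riemann's existence theorem gives a connected $G$-cover of $\mathbb P^1$ over $\overline\qq$, unramified at $0$. Let $K_0=K_G$ be a number field over which the cover, the action of $G$, the branch points and the points above $0$ are all defined. Rescaling $t$ as in the proof of Proposition \ref{prop:trees}, we obtain such covers over $K_0$ for all $G^k$. So $\Gamma/R$ has (U) over $K_0$, by Theorem \ref{thm:single}.

In both cases $\Gamma$ has (C) over $K_0$, by Theorem \ref{thm:solv}. Given $K\supseteq K_0$ and $S$, choose a level whose set of places contains those below $S$, and whose field $L$ contains $K$ and any finitely many extensions already constructed. The restriction to $G_K$ of a homomorphism of this level cuts out a locally cyclic $\Gamma$-extension of $K$ which is linearly disjoint from the previous ones. It is completely split at $S$ and at all primes dividing $|\Gamma|$, and hence tame.

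If $R=1$, we use the homomorphisms constructed in the proofs of Theorems \ref{thm:single} and \ref{thm:family} directly. Their ramified primes split completely in $L\supseteq K$, and the local extensions at these primes are totally ramified.
\end{proof}

\begin{remark}\label{rem:open}
Two limitations remain. First, for $R\neq1$ we obtain cyclic decomposition groups, but we do not show that they equal the inertia groups, as they do in Shafarevich's theorem. Second, our criteria need rational branch points. We have no split family for $A_n$ with $n\ge5$, and the branch cycle lemma excludes one for groups such as $S_n\wr C_3$. Extensions of these groups with solvable kernel are covered here only by Theorem \ref{thm:large}.
\end{remark}

\end{document}
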